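\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\begin{frontmatter}
\title{Kaon Oscillations and the Mass Scale of the Democratic Gauge Model
for Dark/Visible Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the democratic gauge model of Oliveira et al.\ a family gauge boson, the
WIMG, joins the visible world to five dark copies, and muon decay requires
$M/g_M\geq 30$ TeV. WIMG exchange also makes neutral kaons oscillate among the
six worlds. We show that in the chiral theory the frequency is independent of
every fermion mixing matrix. For identical worlds, KLOE and BESIII measurements
then give $M/g_M>2.8\times10^4$ TeV. Dark kaons would moreover cross the
shielding of a neutrino beam and reappear behind it. The null result of PS191
raises the bound to $1.3\times10^5$ TeV for an assumed detection efficiency of
10\%, and this number varies only as the eighth root of the efficiency. In the
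non-chiral theory a sum rule ties the oscillation to
$K^+\to\pi^++\mbox{invisible}$ and gives $M/g_M>138$ TeV for arbitrary mixing.
\end{abstract}

\begin{keyword}
Dark Matter, Family Gauge Bosons, Parallel Universes, Neutral Kaons
\end{keyword}
\end{frontmatter}

The Universe holds about five times more Dark Matter (DM) than Visible Matter
(VM). Oliveira, Bertulani, Hussein, de Paula and Frederico \cite{source} took
this ratio as a hint that there are five dark copies of the known particles.
In their model the six worlds communicate through an $SU(3)$ family octet of
weakly interacting massive gauge bosons (WIMG), with mass $M$ and coupling
$g_M$. Their strongest constraint, from muon decay, is
$\Lambda\equiv M/g_M\geq30$ TeV. Later studies of the model
\cite{follow1,follow2} dealt mainly with its cosmology. Family bosons in general
are bounded at a few hundred TeV by lepton flavor violating kaon decays
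\cite{cahn,koide,darme}, but those limits depend on how the quark and lepton
families are aligned.

Kaon oscillation into a mirror world was first discussed by Nikolaev and Okun
\cite{nikolaev}, who proposed to look for kaons reappearing behind a wall.
Neutrino experiments had already been used against penetrating ``shadow'' kaons
\cite{shadow}. Berezhiani \cite{berezhiani} observed that a shared family
symmetry induces such oscillations, and Gninenko and Krasnikov \cite{gk15}
related them to invisible decays. The only direct limit is
$Br(K_S\to\mbox{inv})<8.4\times10^{-4}$ from BESIII \cite{bes}. The strongest
number we know of is the indirect $Br(K_L\to\mbox{inv})\lesssim6.3\times10^{-4}$
of Ref.~\cite{gninenko}. It is derived from the sum of the fitted visible
branching ratios. Since the fit normalizes that sum to unity, it does not test a
loss common to all modes. A dedicated search has been proposed at NA64
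\cite{na64}.

In this Letter we solve the six-world kaon system and obtain bounds on $\Lambda$
that hold for all fermion mixing matrices. We extract two limits on $K_L$
oscillations from existing data which, to our knowledge, are new. The first
comes from the two KLOE determinations of the $K_L$ lifetime. It uses only
published measurements, and improves the bound of Ref.~\cite{source} by three
orders of magnitude. The second comes from the PS191 search for decaying
neutrinos. It needs a flux estimate and an assumed efficiency, and it goes beyond
both the indirect limit of Ref.~\cite{gninenko}, taken at face value, and the
projected reach of Ref.~\cite{na64}. We then treat the non-chiral theory and
worlds that are not exactly alike.

Each world contains the family triplets $(u,c,t)$, $(d,s,b)$, $(e,\mu,\tau)$ and
$(\nu_e,\nu_\mu,\nu_\tau)$, and has its own Standard Model (SM) forces. As in
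Ref.~\cite{source}, there is a chiral theory, in which only left-handed fields
couple to the WIMG, and a non-chiral theory, in which both chiralities do. The
eight bosons have a common mass, whose origin will not matter. Unless stated
otherwise we take democracy to be exact, i.e.\ permutations of the worlds are an
unbroken symmetry, so that corresponding particles have equal masses and mixings.
We work at tree level in $g_M$, and assume that no other exchange cancels that of
the WIMG and that the DM density in the laboratory is negligible.

At low energies the interaction reads
\begin{equation}
 \mathcal{H}=\frac{1}{2\Lambda^2}\,J^a_\mu J^{a\mu},\qquad
 J^a_\mu=\sum_{n=1}^{6}\sum_f\overline Q_{f,n}\gamma_\mu T^aQ_{f,n},
 \label{heff}
\end{equation}
where $n$ labels the world and left projectors are understood in the chiral
theory. Let $\mathbf d_{L,R}$ and $\mathbf s_{L,R}$ be the directions in family
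space of the $d$ and $s$ mass eigenstates. For each chirality they are
orthonormal and otherwise arbitrary. In each world the current contains
\begin{equation}
 \overline s\gamma_\mu(V^a+A^a\gamma_5)d+h.c.,\qquad
 V=\frac{r+l}{2},\quad A=\frac{r-l}{2},
\end{equation}
with $l^a=\mathbf s_L^\dagger T^a\mathbf d_L$ and
$r^a=\mathbf s_R^\dagger T^a\mathbf d_R$. In the chiral theory $r=0$. Write
$l\cdot r=\sum_al^ar^a$ and $|l|^2=l\cdot l^*$. The completeness relation
\begin{equation}
 \sum_aT^a_{ij}T^a_{km}=\tfrac12\delta_{im}\delta_{kj}-\tfrac16\delta_{ij}\delta_{km}
 \label{fierz}
\end{equation}
gives $|l|^2=1/2$ and $l\cdot l=0$, and likewise for $r$ when it is present.
Therefore, for any mass matrices,
\begin{align}
 &|V|^2=|A|^2=\tfrac18, & &A\cdot A=0 & &\mbox{(chiral)},\label{sumc}\\
 &|V|^2+|A|^2=\tfrac12, & &A\cdot A=-\tfrac12\,l\cdot r & &\mbox{(non-chiral)}.
 \label{sumn}
\end{align}
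The relation $l\cdot l=0$ is the known custodial cancellation (see e.g.\
\cite{belfatto}) that frees the chiral theory from $K^0$--$\overline K{}^0$ mixing
bounds. Transitions between worlds involve $|A|^2$ instead, which no rotation can
reduce in that theory.

The two currents in such a transition belong to different strong interactions, so
its matrix element factorizes exactly. With
$\langle0|\overline s\gamma^\mu\gamma_5d|K^0\rangle=if_Kp^\mu$, the mass matrix
that connects $(K^0,\overline K{}^0)$ in any two worlds is
\begin{equation}
 D=\begin{pmatrix}\delta&\eta^*\\ \eta&\delta\end{pmatrix},\qquad
 \delta=\frac{f_K^2m_K}{2\Lambda^2}|A|^2,\qquad
 |\eta|=\frac{f_K^2m_K}{2\Lambda^2}|A\cdot A| .
 \label{D}
\end{equation}
If some worlds have reversed handedness, as may be used to cancel the $SU(3)$
anomaly \cite{berezhiani}, the sign of $A$ is absorbed into their kaon states.
The twelve kaons evolve with
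\begin{equation}
 H=1\otimes H_0+(E-1)\otimes D ,
\end{equation}
where $H_0$ is the $2\times2$ mass and decay matrix of one world and $E$ is the
$6\times6$ matrix with all entries equal to one.

For $\eta=0$, and so always in the chiral theory, the two terms commute. Since
$E/6$ is a projector,
\begin{equation}
 e^{-iHt}=e^{i\delta t}\left[1+\frac{e^{-6i\delta t}-1}{6}\,E\right]\otimes e^{-iH_0t}.
\end{equation}
Every visible decay rate at proper time $t$ is thus its usual value multiplied by
\begin{equation}
 P(t)=\left|\frac{5+e^{-6i\delta t}}{6}\right|^2=1-\frac59\sin^23\delta t ,
 \label{P}
\end{equation}
for any decay mode and any initial kaon. The remainder goes into the symmetric
combination $\widehat K$ of the five dark kaons. A kaon of width $\Gamma$ decays
in a dark world with probability
\begin{equation}
 B=\int_0^\infty dt\,\Gamma e^{-\Gamma t}\,[1-P(t)]=\frac{10\,\delta^2}{\Gamma^2+36\,\delta^2}.
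 \label{B}
\end{equation}
We use $f_K=155.7$ MeV, $m_K=497.6$ MeV, $\Gamma_S=7.35\times10^{-15}$ GeV and
$\Gamma_L=1.29\times10^{-17}$ GeV \cite{pdg}, and define
\begin{equation}
 y\equiv\frac{\sqrt5\,\delta}{\Gamma_L}
 =8|A|^2\left(\frac{1.14\times10^4\mbox{ TeV}}{\Lambda}\right)^2 ,
 \label{y}
\end{equation}
with $8|A|^2=1$ in the chiral theory. For small $y$ one has
$1-P=(y\Gamma_Lt)^2$ and $B=2y^2$ for the $K_L$. In this form our limits on $y$
also apply to a single mirror world. The indirect limit of Ref.~\cite{gninenko}
would correspond to $y<0.018$. All limits below are at 90\% confidence level or
higher. For Gaussian errors we add $1.645\sigma$ to the central value, after
setting a negative central value to zero.

We begin with the chiral theory. Eq.~(\ref{B}) grows with $\delta$, so the BESIII
limit on the $K_S$ gives
\begin{equation}
 \delta<6.8\times10^{-17}\mbox{ GeV},\qquad y<12,\qquad
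 \Lambda>3.3\times10^3\mbox{ TeV}.
 \label{besb}
\end{equation}

The $K_L$ lives much longer and does better. Let $\tau=1/\Gamma_L$ be its true
lifetime, $u=t/\tau$ and $k=3y/\sqrt5$. At KLOE the $K_L$ is tagged by
$K_S\to\pi^+\pi^-$. The evolution factorizes for each kaon, so the tagged decays
are distributed as $e^{-u}(1-\frac59\sin^2ku)$. KLOE published two uncorrelated
lifetimes. An exponential fit over $6<t<24.8$ ns gave $\tau_F=50.92\pm0.30$ ns
\cite{kloeF}. The absolute number of decays in a fiducial volume, with the
branching ratios required to add to one, gave $\tau_N=50.72\pm0.36$ ns
\cite{kloeN}. A slow oscillation steepens the curve and removes decays. It
therefore lowers $\tau_F$ and raises $\tau_N$.

The fiducial fraction of Ref.~\cite{kloeN} depends on the lifetime as
$1+0.0128\mbox{ ns}^{-1}(51.7\mbox{ ns}-\tau)$. It follows that
\begin{equation}
 0.64\,\frac{\tau_N-\tau}{\tau}=1-\langle P\rangle=\frac59\int du\,w(u)\sin^2ku ,
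 \label{norm}
\end{equation}
where $w$ is the normalized distribution of ordinary decays in that volume. The
volume is $35<r_{xy}<150$ cm, $|z|<120$ cm, and holds 26.1\% of the decays. The
mean decay length is 340 cm. The kaons are emitted as $\sin^2\theta$, so a
fraction 0.878 has $|\cos\theta|<0.7$. For these, all decays with $0.16<u<0.41$
lie inside the volume, even allowing for the $\pm6\%$ spread in kaon momentum.
Hence
\begin{equation}
 w(u)\geq\frac{0.878\,e^{-0.41}}{0.261}>2.2\qquad\mbox{for }0.16<u<0.41 .
 \label{w}
\end{equation}

First we exclude fast oscillations, for which $\tau_F$ and $\tau_N$ might agree
by accident. Ratios of visible modes are unaffected by (\ref{P}). The equality of
the $K_S$ and $K_L$ semileptonic widths therefore fixes the true lifetime,
\begin{equation}
 \tau=\tau_S\,\frac{Br(K_L\to\pi e\nu)}{Br(K_S\to\pi e\nu)}=50.76\pm0.43\mbox{ ns}.
\end{equation}
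Here $\tau_S=89.54$ ps, and the two branching ratios are $0.4055(11)$ \cite{pdg}
and $7.153(58)\times10^{-4}$ \cite{kloe2}. By (\ref{besb}) the $K_S$ decay curve
is distorted by less than $5\times10^{-4}(t/\tau_S)^2$, which is negligible here.
The left side of (\ref{norm}) is then $-0.001\pm0.007$, i.e.\ below $0.012$. Now
let $I(k)=\int_{0.16}^{0.41}\sin^2ku\,du$. For $1\leq k\leq3.8$ it increases with
$k$, so $I\geq I(1)>0.020$. For $k\geq3.8$,
\begin{equation}
 I\geq\frac18\left(1-\frac{|\sin(k/4)|}{k/4}\right)>0.017 .
\end{equation}
With (\ref{w}), any $k\geq1$ gives $1-\langle P\rangle>0.020$ and is excluded.

For $k<1$, both the loss (\ref{norm}) and the extra slope
$-d\ln P/du=\frac59k\sin(2ku)/P$ increase with $k$ throughout the measured range.
It suffices to locate the limit using $P\simeq e^{-y^2u^2}$. Eqs.~(\ref{norm})
and (\ref{w}) give
\begin{equation}
 \frac{\tau_N-\tau}{\tau}\geq\frac{2.2\,y^2}{0.64}\int_{0.16}^{0.41}u^2du=0.074\,y^2 .
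\end{equation}
The exponential fit reproduces the mean of $u$ in its window, $0.118<u<0.488$.
To first order this gives
\begin{equation}
 \frac{\tau-\tau_F}{\tau}=y^2\,\frac{\mbox{Cov}(u,u^2)}{\mbox{Var}(u)}
 \simeq2y^2\left(u_0-\frac{U^2}{30}\right)=0.597\,y^2 ,
\end{equation}
where the moments have weight $e^{-u}$, and $u_0=0.303$ and $U=0.370$ are the
center and the width of the window. The true lifetime drops out of the sum:
\begin{equation}
 0.67\,y^2\leq\frac{\tau_N-\tau_F}{\tau}=-0.0039\pm0.0092 .
\end{equation}
Thus $y^2<0.023$. At this value the neglected terms are a correction of a few
percent at most. Rounding upwards to cover them, we obtain
\begin{equation}
 y<0.16\qquad\mbox{and}\qquad M>g_M\times2.8\times10^4\mbox{ TeV}.
 \label{kloeb}
\end{equation}

A neutrino beam line realizes the experiment of Ref.~\cite{nikolaev} with a very
large flux. Its decay tunnel is comparable in length to the $K_L$ decay length
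$\lambda=30.8\mbox{ m}\times p/\mbox{GeV}$, so a fraction of order $y^2$ of the
kaons turns dark before the dump. Consider a kaon that flies freely over a length
$L_1$, crosses the shielding, and enters a decay volume of length $\ell$ whose far
end is at distance $L$ from the target. Given (\ref{kloeb}), the small-$y$ form of
(\ref{P}) is accurate to about 1\% for the lengths and momenta used below. The
state $\widehat K$ reaches the wall with probability
$(yL_1/\lambda)^2e^{-L_1/\lambda}$.

Inside matter the visible amplitude is damped at a complex rate $\kappa$ per unit
length, with $\mbox{Re}\,\kappa\geq1/2\lambda_{\rm int}$ and $\lambda_{\rm int}$
the interaction length. Apart from decay, $\widehat K$ is then lost at the rate
$2(y/\lambda)^2\,\mbox{Re}\,\kappa^{-1}\leq4y^2\lambda_{\rm int}/\lambda^2$, which
is negligible. At depth $z$ in the decay volume, the visible amplitude relative to
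that of $\widehat K$ has modulus $(y/\lambda)|z+\kappa^{-1}|\geq yz/\lambda$.
Integrating over $z$, the probability of a visible decay there obeys
\begin{equation}
 \mathcal P(p)\geq y^4\,\frac{L_1^2\,\ell^3}{3\lambda^5}\,e^{-L/\lambda}.
 \label{wall}
\end{equation}
For $N_p$ protons on target, the number of detected $\pi^\pm e^\mp$ vertices is
\begin{equation}
 N=N_p\,T\,\epsilon\,Br(K_L\to\pi e\nu)\,\Delta\Omega\int dp\,
 \frac{1}{\sigma_{\rm in}}\frac{d^2\sigma}{dp\,d\Omega}\,\mathcal P(p).
 \label{N}
\end{equation}
Here $T$ is the probability that the proton interacts and the kaon leaves the
target region, and $\epsilon$ is the detection efficiency.

PS191 \cite{ps191} is well suited to this signal; see also the description in
Ref.~\cite{gorbunov}. It used $N_p=0.86\times10^{19}$ protons of 19.2 GeV on a
beryllium rod 80 cm long and 6 mm in diameter. The helium-filled tunnel was about
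49 m long, with a final section of $5\times2.8$ m$^2$. The helium decay volume had
$\ell=12$ m and a section of $6\times3$ m$^2$. It began 128 m from the target,
40 mrad off axis, so $L=140$ m. The experiment searched for two-track vertices,
including $\pi^\pm e^\mp$, and found none. We keep only the half of the detector
nearer the axis, $\Delta\Omega=9\mbox{ m}^2/L^2=4.6\times10^{-4}$. We take
$L_1=35$ m, the distance over which a line at 40 mrad stays within 1.4 m of the
axis. The helium along this path is about 1\% of an interaction length.

The $K_L$ and $K_S$ are produced equally. We use the Sanford--Wang fit of
Ref.~\cite{miniboone} to $K_S$ production on beryllium,
\begin{align}
 \frac{d^2\sigma}{dp\,d\Omega}={}&15.13\,p^{1.975}\left(1-\frac{p}{p_B-1.278}\right)\nonumber\\
 &\times\exp\left[-4.084\frac{p^{0.928}}{p_B^{0.731}}
 -4.362\,\theta\left(p-0.048\,p_B\cos^{13.3}\theta\right)\right],
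\end{align}
in mb/(GeV sr), with momenta in GeV. Its data have $p_B=12.3$ and $17.5$ GeV and
lie at larger angles, so this is an extrapolation. At $p_B=19.2$ GeV and
$\theta=40$ mrad it gives 14.0, 17.8, 20.8, 19.3 and 15.8 for $p=1.5$, 2, 3, 4 and
5 GeV, and more at smaller angles. We keep only $1.5<p<5$ GeV, and use
14 mb/(GeV sr) throughout, with $\sigma_{\rm in}=210$ mb. The target is 1.9
interaction lengths long, so 85\% of the protons interact. We take $T=0.5$ to
allow for absorption in the target and horn. With $s=L/\lambda$,
\begin{equation}
 \int dp\,\mathcal P\geq y^4\,\frac{L_1^2\ell^3}{3L^4}\,\frac{\mbox{GeV}}{30.8\mbox{ m}}
 \int_{0.909}^{3.03}ds\,s^3e^{-s}=1.23\times10^{-4}\,y^4\mbox{ GeV},
\end{equation}
and (\ref{N}) gives $N\gtrsim6.6\times10^9\,\epsilon\,y^4$. Requiring $N<2.3$,
\begin{equation}
 y<7.7\times10^{-3}\left(\frac{0.1}{\epsilon}\right)^{1/4},\qquad
 M>g_M\times1.3\times10^5\left(\frac{\epsilon}{0.1}\right)^{1/8}\mbox{ TeV}.
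 \label{psb}
\end{equation}

We have not determined $\epsilon$. It includes the effect of the chamber material
and of any cut sensitive to the missing neutrino, and it can also absorb an error
in the flux. The value 0.1 is an assumption, made for the following reasons.
Ref.~\cite{gorbunov} counts every pair that crosses the trigger hodoscope. Our
decay products have transverse momenta below 0.23 GeV and are emitted well
forward. Discarding all vertices in the last 3 m would still leave 42\% of the
signal. The heavy neutrino limits published by PS191 have been found too strong
\cite{gorbunov,arguelles}, by a factor of about 36 in rate in
Ref.~\cite{arguelles}. We use only the layout, the exposure and the absence of
events. Even $\epsilon=1/36$ would give $\Lambda>1.1\times10^5$ TeV.

At the indirect limit of Ref.~\cite{gninenko}, about 650 decays
$K_L\to\pi e\nu$ would have occurred in the part of PS191 considered. Hence
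(\ref{psb}) is the stronger limit whenever $\epsilon>0.4\%$. For $\epsilon=0.1$ it
means $Br(K_L\to\mbox{inv})<1.2\times10^{-4}$ through oscillations, and a mixing
element $\sqrt5\,\delta<1.0\times10^{-19}$ GeV. The sensitivity projected for NA64
is $3\times10^{-19}$ GeV \cite{na64}.

We turn to the non-chiral theory, allowing independent left and right rotations.
If $l\cdot r=0$, the bounds (\ref{kloeb}) and (\ref{psb}) hold with their right
sides multiplied by $\sqrt8\,|A|$. In general $\eta\neq0$, but it is small.
Within one world, (\ref{heff}) contains
\begin{equation}
 \frac{l\cdot r}{\Lambda^2}(\overline s_L\gamma^\mu d_L)(\overline s_R\gamma_\mu d_R)
 =C_5\,(\overline s_R^\alpha d_L^\beta)(\overline s_L^\beta d_R^\alpha),\qquad
 C_5=-\frac{2\,l\cdot r}{\Lambda^2}.
\end{equation}
Kaon mixing requires $|C_5|\lesssim1.0\times10^{-14}$ GeV$^{-2}$ \cite{utfit}. By
(\ref{sumn}) and (\ref{D}), $|\eta|\lesssim1.5\times10^{-17}$ GeV. This is about
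1\% of the effect of $C_5$ in $H_0$, so it does not disturb that limit.

To bound the effect of $\eta$ on the $K_S$, write $H=H'+W$, where $H'$ has
$\eta=0$, and let $G=i(H-H^\dagger)$ be their common decay matrix. Every state
eventually decays, so
$\int_0^\infty\|G^{1/2}e^{-iHt}\chi\|^2dt=\|\chi\|^2$ for all $\chi$. For an
initial visible $K_S$, denoted by $\psi$, the number $\sqrt B$ is the $L^2$ norm
in $t$ of the dark components of $G^{1/2}e^{-iHt}\psi$. Insert
\begin{equation}
 e^{-iHt}\psi-e^{-iH't}\psi=-i\int_0^tdt'\,e^{-iH(t-t')}\,W\,e^{-iH't'}\psi
\end{equation}
and use the triangle inequality. If $B'$ is the value (\ref{B}), then
\begin{equation}
 \left|\sqrt B-\sqrt{B'}\right|\leq\int_0^\infty dt'\,\|We^{-iH't'}\psi\|
 =\frac{2\sqrt5\,|\eta|}{\Gamma_S}<0.0092 .
\end{equation}
The equality holds because $E-1$ commutes with $H'$ and maps the visible world to
a vector of norm $\sqrt5$, while the off-diagonal part of $D$ is $|\eta|$ times a
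unitary matrix. The BESIII limit now gives $B'<1.46\times10^{-3}$. Hence
$\delta<8.9\times10^{-17}$ GeV and
\begin{equation}
 \Lambda>|A|\times8.2\times10^3\mbox{ TeV}.
 \label{Ab}
\end{equation}

The only escape is a nearly pure vector coupling, and that is tested by
$K^+\to\pi^++\mbox{invisible}$. An interaction
$c_{ij}(\overline s\gamma^\mu d)(\overline\nu_i\gamma_\mu\nu_j)$ with neutrinos of
one chirality has the SM spectrum. Isospin symmetry gives its branching ratio as
$R\sum_{ij}|c_{ij}|^2$, with
\begin{equation}
 R=\frac{0.901\,Br(K^+\to\pi^0e^+\nu)}{G_F^2|V_{us}|^2}\simeq6.6\times10^9\mbox{ GeV}^4,
\end{equation}
where 0.901 corrects for isospin breaking \cite{marciano}. The WIMG contributes
$c=V^aT^a/\Lambda^2$ for each of the $n_\nu$ light chiral neutrino triplets. There
are six in the chiral theory and twelve in the non-chiral one. Each has
$\sum|c_{ij}|^2=\zeta^2/2$ in any basis, where $\zeta=|V|/\Lambda^2$.

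Since $T^a$ is traceless, this amplitude does not interfere with the flavor
universal part of the SM amplitude. The only non-universal part comes from the
$\tau$ mass in the charm loop. With $X^e-X^\tau<4\times10^{-4}$ for the charm loop
functions \cite{buchalla}, its size is
\begin{equation}
 |\Delta c|=\frac{G_F\,\alpha\,|V_{cs}V_{cd}|}{\sqrt2\,\pi\sin^2\theta_W}\,(X^e-X^\tau)
 <8\times10^{-12}\mbox{ GeV}^{-2}.
\end{equation}
Eq.~(\ref{fierz}) and the Cauchy--Schwarz inequality give
$|c_{\tau\tau}|\leq\zeta/\sqrt3$. Other dark final states only add to the rate, so
\begin{equation}
 Br-Br_{SM}\geq R\left(\frac{n_\nu}{2}\,\zeta^2-\frac{2}{\sqrt3}|\Delta c|\,\zeta\right).
\end{equation}
NA62 finds $Br=(9.6^{+1.9}_{-1.8})\times10^{-11}$ \cite{na62}. With
$Br_{SM}=(7.73\pm0.61)\times10^{-11}$ \cite{brod}, the excess is below
$5.2\times10^{-11}$, and
\begin{equation}
 \frac{|V|}{\Lambda^2}<\left\{\begin{array}{ll}
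 5.3\times10^{-11}\mbox{ GeV}^{-2}&\mbox{ for }n_\nu=6,\\
 3.7\times10^{-11}\mbox{ GeV}^{-2}&\mbox{ for }n_\nu=12.\end{array}\right.
 \label{Vb}
\end{equation}
Inserting (\ref{Ab}) and (\ref{Vb}) into the sum rule (\ref{sumn}),
\begin{equation}
 \frac12<\left(\frac{\Lambda}{164.4\mbox{ TeV}}\right)^4
 +\left(\frac{\Lambda}{8200\mbox{ TeV}}\right)^2,
 \quad\mbox{so that}\quad M>g_M\times138\mbox{ TeV}.
 \label{ncb}
\end{equation}
If the right-handed neutrinos are heavy, the number is 115 TeV. For aligned
families, lepton flavor violation \cite{cahn,koide} can give a stronger bound than
(\ref{ncb}). The gain here is that no choice of mixing matrices evades it.

So far the worlds have been identical, and this is essential for (\ref{kloeb}) and
(\ref{psb}). They require the kaon masses to agree to about $\Gamma_L$, which only
a symmetry can ensure. Suppose instead that all dark kaons are shifted by
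$\Delta$. In the chiral theory the visible kaon and $\widehat K$ then form a
two-level system with coupling $\sqrt5\,\delta$ and splitting $\Delta+4\delta$.
Eq.~(\ref{B}) becomes
\begin{equation}
 B=\frac{10\,\delta^2}{\Gamma^2+(\Delta+4\delta)^2+20\,\delta^2},
\end{equation}
so the $K_S$ bound on $\Lambda$ falls as $|\Delta|^{-1/2}$ for
$|\Delta|\gg\Gamma_S$. Eq.~(\ref{Vb}), however, needs only light dark neutrinos.
Whatever the dark hadron masses, it gives $\Lambda>81$ TeV in the chiral theory.
It also gives $\Lambda>138$ TeV in the non-chiral theory with vector couplings,
which is the form written in Ref.~\cite{source}.

In summary, the interaction that defines the democratic model mixes the neutral
kaons of its six worlds. In the chiral theory the strength of this mixing is fixed
by $M/g_M$ alone. For identical worlds, published kaon measurements raise the
bound on that ratio from 30 TeV to $2.8\times10^4$ TeV. For $g_M=0.3$ the WIMG
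must then be heavier than $8\times10^3$ TeV, in place of 9 TeV. The rare $D$ and
$B$ decay rates allowed in Ref.~\cite{source} fall by about twelve orders of
magnitude. With the flux estimate above, PS191 takes the bound past $10^5$ TeV for
any efficiency above 1.2\%. The non-chiral theory obeys $M/g_M>138$ TeV for all
mixing matrices.

None of these bounds depends on the thermal history of the dark worlds. A search
for $K_L$ decays in the near detector of a present neutrino beam, with a measured
efficiency and flux, would remove the assumptions behind (\ref{psb}). It would
equally test any mirror world that is degenerate with ours.

\begin{thebibliography}{99}
\bibitem{source} O. Oliveira, C. A. Bertulani, M. S. Hussein, W. de Paula,
T. Frederico, arXiv:1108.2723.
\bibitem{follow1} C. A. Bertulani, T. Frederico, J. Fuqua, M. S. Hussein,
O. Oliveira, W. de Paula, arXiv:1210.0235.
\bibitem{follow2} O. Oliveira et al., arXiv:1508.01049.
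\bibitem{cahn} R. N. Cahn, H. Harari, Nucl. Phys. B 176 (1980) 135.
\bibitem{koide} Y. Koide, arXiv:1507.00457.
\bibitem{darme} L. Darm\'e, A. Deandrea, F. Mahmoudi, arXiv:2307.09595.
\bibitem{nikolaev} N. N. Nikolaev, L. B. Okun, Phys. Lett. B 27 (1968) 226.
\bibitem{shadow} L. B. Okun, I. Ya. Pomeranchuk, Phys. Lett. 16 (1965) 338; see
also L. B. Okun, Phys. Usp. 50 (2007) 380.
\bibitem{berezhiani} Z. Berezhiani, Phys. Lett. B 417 (1998) 287; Int. J. Mod.
Phys. A 19 (2004) 3775, hep-ph/0312335.
\bibitem{gk15} S. N. Gninenko, N. V. Krasnikov, Phys. Rev. D 92 (2015) 034009.
\bibitem{bes} BESIII Collaboration, Search for $K_S^0$ invisible decays, JHEP 05
(2025) 092.
\bibitem{gninenko} S. N. Gninenko, Phys. Rev. D 91 (2015) 015004.
\bibitem{na64} S. N. Gninenko, N. V. Krasnikov, arXiv:2503.22499.
\bibitem{belfatto} B. Belfatto, Z. Berezhiani, arXiv:1812.05414.
\bibitem{pdg} Particle Data Group, S. Navas et al., Phys. Rev. D 110 (2024) 030001.
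\bibitem{kloeF} KLOE Collaboration, Phys. Lett. B 626 (2005) 15, hep-ex/0507088.
\bibitem{kloeN} KLOE Collaboration, Phys. Lett. B 632 (2006) 43, hep-ex/0508027.
\bibitem{kloe2} KLOE-2 Collaboration, JHEP 02 (2023) 098.
\bibitem{ps191} G. Bernardi et al., Phys. Lett. B 166 (1986) 479; Phys. Lett. B
203 (1988) 332.
\bibitem{gorbunov} D. Gorbunov, I. Krasnov, S. Suvorov, arXiv:2112.06800.
\bibitem{miniboone} MiniBooNE Collaboration, Phys. Rev. D 79 (2009) 072002,
arXiv:0806.1449.
\bibitem{arguelles} C. A. Arg\"uelles, N. Foppiani, M. Hostert, arXiv:2109.03831.
\bibitem{utfit} UTfit Collaboration, M. Bona et al., JHEP 03 (2008) 049.
\bibitem{marciano} W. J. Marciano, Z. Parsa, Phys. Rev. D 53 (1996) R1.
\bibitem{buchalla} G. Buchalla, A. J. Buras, Nucl. Phys. B 548 (1999) 309.
\bibitem{na62} NA62 Collaboration, arXiv:2607.16413.
\bibitem{brod} J. Brod, M. Gorbahn, E. Stamou, arXiv:2105.02868.
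\end{thebibliography}

\end{document}
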